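\documentclass[a4paper,11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\allowdisplaybreaks
\newcommand{\C}{\mathbb C}
\newcommand{\Ct}{\widetilde{\mathbb C^*}}
\newcommand{\p}{\partial}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}}

\begin{document}

\par\noindent{\LARGE\bf Classification of closed-form solutions\\ of even-order Burgers--Korteweg--de Vries equations\par}

\vspace{8mm}\par\noindent\hspace*{10mm}\parbox{140mm}{\small
We prove that Lie reductions give all closed-form solutions of the Kuramoto--Sivashinsky equation. The same is proved for constant-coefficient Burgers--Korteweg--de Vries equations of every even order $r\geqslant4$, apart from one family of fourth-order equations. No ansatz, growth condition or single-valuedness is assumed. We only require that the singularities of the solution lie on countably many complex curves, which is the case for functions built from meromorphic functions by algebraic operations, quadratures and solving linear differential equations. Each such solution is either affine in the space variable or a traveling wave with an elliptic, trigonometric or rational profile. The proof shows that poles of solutions never collide and that every isolated noncharacteristic singular curve is a pole.
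}\par\vspace{4mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Group analysis constructs exact solutions of differential equations, but it does not tell whether other exact solutions exist. Opanasenko, Bihlo and Popovych~\cite{OBP} classified the Lie symmetries and Lie reductions of the general Burgers--Korteweg--de Vries (KdV) equations $u_t+C(t,x)uu_x=\sum_{k=0}^rA^k(t,x)u_k+B(t,x)$, where $u_k=\p^ku/\p x^k$; see~\cite{BL,Op} for later classifications. They remarked that the solutions obtained in this way are quite simple. We ask whether there are any others for the constant-coefficient equations
\begin{equation}\label{eq}
u_t+uu_x=\sum_{j=2}^ra_ju_j,\qquad a_j\in\C,\quad a_r\ne0 .
\end{equation}
These equations admit the vector fields $\p_t$, $\p_x$ and $t\p_x+\p_u$. Among their invariant solutions are the traveling waves and the functions $(x+c_1)/(t+c_0)$.

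The Burgers and KdV equations have many non-invariant explicit solutions. Domrin~\cite{Do} even proved that every local holomorphic solution of the KdV equation extends meromorphically to the whole $x$-plane. The picture is different for the Kuramoto--Sivashinsky equation
\begin{equation}\label{KS}
u_t+uu_x+u_{xx}+u_{xxxx}=0 .
\end{equation}
Explicit traveling waves of~\eqref{KS} and of its dispersive version were found by Kuramoto and Tsuzuki~\cite{KT} and by Kudryashov~\cite{Ku}. Conte and Musette~\cite{CM} showed that the truncated Painlev\'e expansion yields nothing else for~\eqref{KS}, and Thual and Frisch~\cite{TF} gave evidence for natural boundaries of its solutions. The result closest to ours is due to Eremenko~\cite{Er}. He proved for $r=4$ that the meromorphic solutions of the \emph{ordinary} differential equation for traveling waves are elliptic or degenerate elliptic, and he pointed out that explicit solutions with more complicated singularities are not excluded by this. We know of no classification for the partial differential equation itself that is free of an ansatz, even for solutions meromorphic in~$\C^2$.

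In this paper $r\geqslant4$ is even. We call the equation~\eqref{eq} \emph{exceptional} if $r=4$ and $a_3^2=16a_2a_4$. For all other equations, including~\eqref{KS}, we prove the following (Theorem~\ref{main}). \emph{A local analytic solution whose continuation is singular only over countably many complex curves is a constant, a function $(x+c_1)/(t+c_0)$, or a traveling wave with an elliptic or degenerate elliptic profile.} The hypothesis, which we take from Khovanskii's topological Galois theory~\cite{Kh}, covers all meromorphic, elementary and Liouvillian functions. The exceptional equations and odd orders are not covered by this classification.

We use Laurent expansions in the manner of~\cite{WTC} and pole dynamics as in~\cite{AMM}. Our estimates come from Zalcman's rescaling principle~\cite{Za}, with points selected as in~\cite{PQS}. For $r=4$ rescaling alone does not suffice, because it can produce elliptic waves. We control their modulations by a complex version of Whitham's equations~\cite{Wh}, which we derive rigorously.

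Section~\ref{sec:thin} specifies the class of functions. In Section~\ref{sec:poles} we show that poles do not collide. Liouville-type theorems are proved in Section~\ref{sec:liouville}, and modulated waves are studied in Section~\ref{sec:mod}. Isolated singularities in~$x$ and in~$t$ are removed in Sections~\ref{sec:curve} and~\ref{sec:time}, respectively. The classification is completed in Section~\ref{sec:main} and discussed in Section~\ref{sec:concl}.

\section{Functions with thin singular sets}\label{sec:thin}

\begin{definition}
A subset of~$\C^2$ is \emph{thin} if it lies in a countable union of zero sets of nonzero holomorphic functions on open balls. A function holomorphic on a ball \emph{has a thin singular set} if, for some thin set~$A$, it can be analytically continued along every path in $\C^2\setminus A$ that starts in this ball.
\end{definition}

The set $A$ may be dense, and the function may have infinitely many branches. If $f_1,\dots,f_m$ have thin singular sets, then so do
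\begin{itemize}\itemsep=0ex
\item their derivatives and the functions algebraic over them;
\item $\Phi(f_1,\dots,f_m)$, whenever it is defined, for $\Phi$ meromorphic in~$\C^m$;
\item $\phi(f_1)$ for a multivalued analytic function $\phi$ with countably many singular points;
\item solutions of compatible systems $Y_t=PY$, $Y_x=\tilde PY$ with entries among the $f$'s, in particular, exponentials and quadratures.
\end{itemize}
Indeed, by the Poincar\'e--Volterra theorem the continuation of $(f_1,\dots,f_m)$ consists of countably many function elements, and on each of them these operations create singularities on at most countably many curves; cf.~\cite{Kh}.

We will use \emph{Levi's theorem}~\cite{Le}: if $\Delta$ is a disc, $D$ is a connected Riemann surface and $z_0\in D$, then a function meromorphic near $(\p\Delta\times D)\cup(\bar\Delta\times\{z_0\})$ extends meromorphically to $\Delta\times D$. The universal cover of $\C\setminus\{0\}$ is denoted by~$\Ct$.

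\section{Poles of solutions}\label{sec:poles}

We scale $t$ and $u$ to get $a_r=1$ and put $n=r-1$, so that $n\geqslant3$ is odd. The equation with $a_j=0$ for $j<r$ is called \emph{homogeneous}. In Sections~\ref{sec:poles}--\ref{sec:time}, a \emph{solution} is a meromorphic solution on a domain spread over~$\C^2$ whose polar set contains no piece of a line $t={\rm const}$. The equation~\eqref{eq} reads
\[
u_t=H[u]_x,\qquad H[u]:=\sum_{j=2}^ra_ju_{j-1}-\frac{u^2}2 .
\]
The \emph{rescaling} of~$u$ at $p=(t_0,x_0)$ with velocity $v\in\C$ and radius $\rho>0$,
\begin{equation}\label{resc}
\tilde u(t,x)=\rho^n\big(u(t_0+\rho^rt,\,x_0+v\rho^rt+\rho x)-v\big),
\end{equation}
solves~\eqref{eq} with the coefficients $\tilde a_j=\rho^{r-j}a_j$.

For a curve $x=s(t)$ we put $\xi=x-s(t)$, $w=u-\dot s$ and $g=\ddot s$. In the variables $(t,\xi)$,
\begin{equation}\label{moving}
H[w]_\xi=w_t+g,\qquad H[u]=H[w]-\dot sw-\tfrac12\dot s^2 .
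\end{equation}
If $u$ has a pole on this curve, the leading terms give $w=\sum_{k\geqslant-n}w_k(t)\xi^k$ with $w_{-n}=c:=-(2n)!/n!$. For $k>-n$, the coefficient of~$\xi^{k-n}$ in $H[w]$ is $Q(k)w_k$ plus a polynomial in the preceding $w$'s, where
\[
Q(k)=k(k-1)\cdots(k-n+1)-c .
\]
The polynomial $Q$ is positive for $k\geqslant0$ and increasing for $k<0$, and its only real root is~$-r$. Induction in~\eqref{moving} gives the following facts.
\begin{itemize}\itemsep=0ex
\item[(P1)] The $w_k$ with $k<n$ are constants, polynomial in the $a$'s. Thus all poles have the same principal part $U(\xi)=c\xi^{-n}+\dots+R\xi^{-1}$. For $r=4$ the residue is $R=\frac{15}{76}(a_3^2-16a_2)$.
\item[(P2)] $H[w]$ is holomorphic at $\xi=0$; let $h(t)$ be its value there. Both $g$ and $h$ are affine functions of $(w_n,w_{n+1})$. Every $w_k$ is a polynomial in $g$, $h$ and their derivatives. In particular, $s$ and $h$ determine the solution.
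\item[(P3)] For the homogeneous equation, $w=c\xi^{-n}+w_n\xi^n+w_r\xi^r+O(\xi^{n+4})$ with $w_r=g/Q(r)$.
\end{itemize}

\begin{lemma}\label{rational}
If $u=c\sum_{j=1}^N(x-z_jt^{1/r})^{-n}$ with $N\geqslant1$ solves the homogeneous equation, then $N=1$ and $z_1=0$.
\end{lemma}

\begin{proof}
The poles $s_j=z_jt^{1/r}$ are distinct by~(P1). The coefficient of $x^{-2n-1}$ in the expansion of the equation at infinity gives
\[
\binom{2n}{r}\sum_jz_j^r=ncN(N-1).
\]
It thus suffices to show that $\sum z_j^r=0$. The functions $x^nu_x^2$ and $x^{n+2}u_{xx}^2$ are $O(x^{-2})$ at infinity, so the sum of the residues of each of them vanishes. Computing these residues by~(P3), we obtain
\[
n^2\Sigma_1+r\Sigma_2=0,\qquad \tfrac13n(n-1)\Sigma_1+r\Sigma_2=0,
\]
where $\Sigma_1=\sum w_ns^{n-1}$ and $\Sigma_2=\sum w_rs^n$ are sums over the poles. Hence $\Sigma_2=0$, that is, $\sum\ddot s_js_j^n=0$. This means $\sum z_j^r=0$.
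\end{proof}

\begin{proposition}\label{nocoll}
Near each of its points, the polar set of a solution is the graph of a holomorphic function $x=s(t)$.
\end{proposition}

\begin{proof}
Let the point be the origin, and let $s_1(t),\dots,s_N(t)$ be the roots of the reduced Weierstrass polynomial of the polar set. The difference $u-\sum U(x-s_j)$ has no polar curve and is therefore holomorphic. Let $\alpha$ be the least exponent in the Puiseux series of the~$s_j$.

If $\alpha<1/r$, then $\rho^nu(\rho^{1/\alpha}t,\rho x)$ tends to $c\sum(x-z_jt^\alpha)^{-n}$ as $\rho\to0$, where some $z_j$ is nonzero. By~\eqref{eq}, the $t$-derivative of the rescaled function is $O(\rho^{1/\alpha-r})$ away from the poles. The limit then does not depend on~$t$, which is false. Hence $\alpha\geqslant1/r$, and $\rho^nu(\rho^rt,\rho x)$ tends to a function as in Lemma~\ref{rational}. Thus $N=1$.
\end{proof}

We call these graphs \emph{trajectories}. Distances to poles are always measured at equal~$t$.

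\section{Local scales and Liouville-type theorems}\label{sec:liouville}

\begin{definition}
A pair $(v,\rho)$ is a \emph{frame} at~$p$ if $|\tilde a_j|\leqslant1$, the rescaling~\eqref{resc} is defined for $|t|,|x|<1$, and there it equals $f$ or $f+\tilde U(x-s(t))$ with holomorphic $f$ and~$s$ such that $|f|\leqslant1$ and $|\dot s|\leqslant1$. Here $\tilde U$ is the principal part for the coefficients~$\tilde a_j$. We put
\[
M(p)=\inf\{\rho^{-1}\mid(v,\rho)\text{ is a frame at $p$ for some }v\},\quad
S(p)=\inf\{\rho^{-1}\mid(0,\rho)\text{ is a frame at }p\}.
\]
\end{definition}

By Proposition~\ref{nocoll}, the functions $M\leqslant S$ are locally bounded. The next properties follow from the Cauchy estimates and Montel's theorem.
\begin{itemize}\itemsep=0ex
\item[(F1)] Let $(v,\rho)$ be a frame at~$p$. If $p$ is a pole, then its trajectory exists for time~$\rho^r$, no other pole is closer than~$\rho$, and $\dot s-v=O(\rho^{-n})$, $h=O(\rho^{-2n})$, $g=O(\rho^{-2n-1})$. If the distance from $p$ to the poles is at least a fixed multiple of~$\rho$, then $\p_x^j(u-v)=O(\rho^{-n-j})$ at~$p$.
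\item[(F2)] The pair $(v,\rho/2)$ is a frame at the points with rescaled coordinates $|t|,|x|<1/2$. Velocities of frames of radius~$\rho$ at $(t,x)$ and $(t,x')$ with $|x-x'|\leqslant\rho$ differ by $O(\rho^{-n})$.
\item[(F3)] A sequence of solutions with locally uniformly bounded~$S$ has a subsequence converging to a solution, in the sense that the local functions $f$ and~$s$ converge uniformly. Frames pass to the limit. By~(F2), if the limit domain is $G\times\C$ with connected~$G$, it suffices to have locally uniform bounds for~$M$ and, at one point, frames with bounded $v$ and~$\rho^{-1}$.
\end{itemize}
A \emph{blow-up} is such a limit of rescalings with $\rho\to0$. It solves the homogeneous equation. We pass to subsequences without further notice.

If a solution on $\Delta\times\C$ has bounded~$M$ and no poles, then $u_x$ is bounded and entire in~$x$. Hence $u$ is affine in~$x$, and the equation gives
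\begin{equation}\label{affine}
u={\rm const}\qquad\text{or}\qquad u=\frac{x+c_1}{t+c_0}.
\end{equation}

\begin{proposition}\label{liouville}
A solution on~$\C^2$ with bounded~$M$ has the form $u=v+F(x-vt-x_0)$. Here $F=0$, or $F(\xi)$ is rational, rational in an exponential, or elliptic, and its poles form its group of periods~$\Lambda$. For the homogeneous equation the only possibilities are $F=0$, $F=c\xi^{-n}$ and, if $r=4$,
\[
F=c\sum_{\omega\in\Lambda}(\xi-\omega)^{-3}=60\wp'(\xi)\quad\text{with a hexagonal lattice }\Lambda .
\]
\end{proposition}

\begin{proof}
By~\eqref{affine} we may assume that there is a pole. By~(F1), its trajectory is an entire function, and $g$ and~$h$ are bounded on it, hence constant. By~(P2) and~\eqref{moving}, $u=\dot s+F(\xi)$ with $H[F]=h+g\xi$. The numbers $h+g\xi_j$ at the poles $\xi_j$ of~$F$ are bounded by~(F1). If $g\ne0$, then $F$ has finitely many poles and its derivatives are bounded near infinity. So $F$ is rational and $F^2=-2g\xi+O(1)$, which is impossible. Thus $g=0$.

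Now all poles have the same Laurent series, so their differences are periods, as in~\cite{Er}. Since $F'$ is bounded away from the poles, $F$ is of one of the three stated types, according to the rank of~$\Lambda$.

In the homogeneous case $F^{(n)}-F^2/2=h$, and uniqueness of the Laurent series gives $F(e^{2\pi i/n}\xi)=F(\xi)$. Hence either $\Lambda=0$, or $n=3$ and $\Lambda$ is hexagonal. The difference $F-c\sum_\Lambda(\xi-\omega)^{-n}$ is entire with bounded derivative. It is $O(\xi^2)$ at zero by~(P3) and the symmetry, so it vanishes.
\end{proof}

We call these solutions of the homogeneous equation \emph{waves with parameters $(v,h)$}, where $h=H[F]$. The parameter $h$ vanishes unless the wave is hexagonal. In that case $h=1080g_3=\gamma\omega^{-6}$, where $\omega$ is a shortest period and $\gamma\ne0$ is an absolute constant. The explicit form of the waves shows that if solutions $u^k$ converge on~$\C^2$ to a wave, then at the origin
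\begin{equation}\label{compare}
C_0^{-1}\nu-o(1)\leqslant S\leqslant C_0\nu+o(1),\quad \nu:=|v|^{1/n}+|h|^{1/(2n)},\qquad\text{and}\quad M\to0\ \text{ if }\ h=0,
\end{equation}
where $C_0$ depends only on~$r$.

\begin{lemma}\label{selfsim}
Let $u$ solve the homogeneous equation.

{\rm(a)} If $u$ is defined on $\C\times\Ct$ and $S\leqslant C/|x|$, then $u=0$ or $u=c(x-x_0)^{-n}$.

{\rm(b)} If $u$ is defined on $\Ct\times\C$ and $M\leqslant C|t|^{-1/r}$, then $u=(x+c_1)/t$ or $u$ is a wave with $h=0$.
\end{lemma}

\begin{proof}
(a) If there are no poles, then $x^nu$ is a bounded entire function of $(t,\log x)$. It is thus a constant, necessarily $0$ or~$c$.

Otherwise, the vector field $x^r\,{\rm d}/{\rm d}t$ on the polar curve is complete, because by~(F1) its flow exists for a uniform time. The functions $s^n\dot s$ and $s^{2n}h$ are bounded, hence constant on an orbit. If $\dot s=0$, then $u$ is stationary and $H[u]=h$. Letting $x\to\infty$ away from the poles we get $h=0$, so $u=c(x-s)^{-n}$ by~(P2).

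If $s^n\dot s\ne0$, then after a shift of~$t$ the data $s$ and~$h$ are invariant under scaling. Hence $u=x^{-n}G(t/x^r)$ with $G$ meromorphic in~$\C$ and holomorphic at~$0$. Each pole at time $t=1$ has velocity $s/r$ and belongs to a group of $r$ poles of equal modulus. If these poles accumulated at $x=0$, rescaling at $(1,0)$ by their moduli would give in the limit a solution as in~(a) with $r$ distinct poles of zero velocity. We have just excluded this. So there are finitely many poles, $u=O(|x|^{-n})$ at $0$ and at~$\infty$, and $u$ is as in Lemma~\ref{rational} with $N\geqslant r$, a contradiction.

(b) By~\eqref{affine} we may assume that there is a pole. Each trajectory is defined on all of~$\Ct$, and $t^{2-1/r}g$ and $t^{2n/r}h$ are bounded entire functions of~$\log t$, hence constants. After a Galilean boost and a shift of~$x$, one trajectory is $s=zt^{1/r}$, and $u$ is invariant under scaling by~(P2). All trajectories are then of the form $z_jt^{1/r}$. The $z_j$ are separated, and they are bounded because of the bound for~$g$. Hence $u=c\sum_{j=1}^N(x-z_jt^{1/r})^{-n}+\alpha(t)x+\beta(t)$. The terms of order $x^{-n}$ at infinity in the equation give $\alpha=0$. Then $\beta$ is constant, and it vanishes by the scaling invariance. Lemma~\ref{rational} gives $u=cx^{-n}$.
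\end{proof}

\section{Modulated waves}\label{sec:mod}

The following lemma describes a large region filled by an almost hexagonal lattice of poles.

\begin{lemma}\label{lattice}
Let $r=4$ and $T_k\to\infty$. Let $u^k$ be solutions of equations with $a_2,a_3\to0$ and with residues~$R_k$. Suppose that every trajectory through $\{0\}\times\{|x|<T_k\}$ exists for $|t|<T_k$, and that $M\leqslant C$ within the distance $T_k$ from it. Suppose also that the origin is a pole with $\dot s=0$ and $h\to h_0\ne0$. Then, for a subsequence:

{\rm(i)} there are holomorphic functions $\hat v$ and $\hat h$ on a disc about $z=0$ such that $\dot s=\hat v(z)+o(1)$ and $h=\hat h(z)+o(1)$ at the poles $(0,T_kz)$ with $z$ in this disc;

{\rm(ii)} if $\Omega:=h^{-1/6}$ along trajectories, and $T_k\dot\Omega/\Omega$ (resp.\ $T_k^2\ddot\Omega/\Omega$) converges at these poles uniformly to a continuous function of~$z$, then this function is $\hat v'$ (resp.\ $\hat h''$);

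{\rm(iii)} $R_kT_k\to0$.
\end{lemma}

\begin{proof}
We write $T=T_k$ and $v=\dot s$. A pole with $t=0$ and $|x|<T/2$ is called \emph{good} if $|h|\geqslant|h_0|/2$. Since $h$ is bounded and holomorphic on its trajectory, $|h|\geqslant|h_0|/4$ for $|t|<\eta T$, with a fixed $\eta>0$. By (F3) and Proposition~\ref{liouville}, near every point of this piece of the trajectory the solution, boosted by~$v$, is uniformly $o(1)$-close to a hexagonal wave. So the pole has six neighbors, which remain its neighbors for $|t|<\eta T$.

Let $[\,\cdot\,]$ denote the increment from the pole to a neighbor, let a bar denote the mean of the two values, and put $\omega=[s]$. On the disc $|t|<\eta T$, the ratio $\omega/\Omega$ is $o(1)$-close to a sixth root of~$\gamma$. The Cauchy estimates give, at $t=0$,
\begin{equation}\label{diff1}
[v]=\dot\omega=\omega\frac{\dot\Omega}\Omega+o(T^{-1})=O(T^{-1}),\qquad
[g]=\ddot\omega=\omega\frac{\ddot\Omega}\Omega+o(T^{-2})=O(T^{-2}).
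\end{equation}

Let $\Phi$ be a primitive of the closed form $u\,{\rm d}x+H[u]\,{\rm d}t$ along the edge joining the two poles. At each end, $\Phi$ is a fixed primitive of $U(\xi)$ plus $\varphi(t)+O(\xi)$, and \eqref{moving} gives $\dot\varphi=h+v^2/2$. The primitive $60\wp$ of the limiting profile is periodic, so $[\varphi]-\bar v\omega=o(1)$ for $|t|<\eta T$. The derivative of this function is $[h]-\bar g\omega$. Hence
\begin{equation}\label{diff2}
[h]=\bar g\omega+o(T^{-1})\quad\text{at}\quad t=0 .
\end{equation}

The value $g_0$ of~$g$ at the origin is $O(T^{-1})$. Otherwise, walk from the origin, always passing to a neighbor with $|\arg(g_0\omega/h_0)|<\pi/4$. By \eqref{diff1} and~\eqref{diff2}, $\re(h/h_0)$ grows at each step by at least a fixed multiple of~$|g_0|$. The poles thus remain good for a number of steps proportional to~$T$, and $h$ becomes unbounded, a contradiction.

Consequently, the increments of $v$, $Tg$ and~$h$ are $O(T^{-1})$. All poles in some disc $|x|<\eta'T$ are therefore good, and their edges triangulate it. The piecewise affine interpolations of $v$, $Tg$ and~$h$ are uniformly Lipschitz in $z=x/T$. By \eqref{diff1} and~\eqref{diff2}, their $\bar z$-derivatives are $o(1)$, and their $z$-derivatives are $T\dot\Omega/\Omega$, $T^2\ddot\Omega/\Omega$ and~$Tg$ up to~$o(1)$. This proves (i) and~(ii).

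Finally, take a closed edge path of length $O(T)$ that approximates a circle of radius proportional to~$T$. Add up the relations $[\varphi]=\bar v\omega+o(1)$ along it. Going around a vertex contributes $O(R_k)=o(1)$. We obtain $\oint u\,{\rm d}x=T\oint\hat v\,{\rm d}z+o(T)=o(T)$. The left-hand side is $2\pi iR_k$ times a number of poles of order~$T^2$, which proves~(iii).
\end{proof}

From now on the equation~\eqref{eq} is fixed.

\begin{corollary}\label{dense}
Let the equation be nonexceptional and let $C,\eta>0$. There are no solutions $u^k$ on boxes $|t-t_k|<\eta\mu_k^{-2}$, $|x-x_k|<L_k\leqslant\infty$, where $\mu_k\to\infty$, such that $M(t_k,x_k)\geqslant\mu_k$, while $M\leqslant C\mu_k$ and $S^n\leqslant CL_k\mu_k^2$ on these boxes.
\end{corollary}

\begin{proof}
Note that $\mu_k^{n-2}\leqslant CL_k$. For small $\eta'>0$, the trajectories starting within $\eta'\mu_k^{n-2}$ from $(t_k,x_k)$ stay in the inner half of the box for the time $\eta'\mu_k^{-2}$, by~(F1). Rescale at $(t_k,x_k)$ with radius $1/\mu_k$ and with the velocity of a frame of comparable radius. The blow-up is a wave, and it is hexagonal by~\eqref{compare}. Hence $r=4$, and Lemma~\ref{lattice} applies at a nearby pole with $T_k=\eta'\mu_k^2/2$. The rescaled residue is $R_k=R\mu_k^{-2}$, so (iii) gives $R=0$. This is the exceptional case.
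\end{proof}

Next we show that a large solution cannot be modulated in~$x$ if it exists for a sufficiently long time.

\begin{lemma}\label{flat}
Let $u^k$ be solutions on boxes $|t-t_k|<T_k$, $|x-x_k|<L_k$, on which $S\leqslant C\sigma_k$ and the poles are at least $1/\mu_k$ apart, where $\mu_k=O(\sigma_k)$. Suppose that
\begin{equation}\label{room}
\sigma_k\to\infty,\qquad\sigma_kL_k\to\infty,\qquad T_k\sigma_k^n/L_k\to\infty,\qquad\mu_k^2L_k=o(\sigma_k^n).
\end{equation}
Then, for a subsequence, all blow-ups with velocity~$0$ and radii $1/\sigma_k$ at points $(t_k,x_k')$ with $|x_k'-x_k|\leqslant L_k/2$ are waves with the same parameters.
\end{lemma}

\begin{proof}
We omit the index~$k$ where possible. In the coordinates $\tau=\sigma^n(t-t_k)/L$ and $z=(x-x_k)/L$, the boxes exhaust $\C\times\{|z|<1\}$, and the trajectories have bounded slopes. Fix a small bidisc in this domain. The trajectories $s_j$ that meet it exist over its whole $\tau$-disc. By~\eqref{moving}, the functions
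\[
f=u-\sum_jU(x-s_j),\qquad\phi=H[u]+\sum_j\dot s_jU(x-s_j)
\]
are holomorphic in the bidisc, and $f_t=\phi_x$. For a fixed $D\geqslant1$, the separation of the poles and~\eqref{room} give
\[
\sum_{|x-s_j|\geqslant D/\sigma}|U(x-s_j)|\leqslant C'\big(D^{2-n}\sigma^n+\sigma^{n-1}+\mu^2\log(2+\mu L)+\mu^2L\big)=\big(C'D^{2-n}+o(1)\big)\sigma^n .
\]
Together with (F1) and the maximum principle, this shows that $f/\sigma^n$ and $\phi/\sigma^{2n}$ are locally bounded. We may assume that they converge.

By Proposition~\ref{liouville}, a blow-up at points tending to $(\tau,z)$ is a wave $v+F$, and its flux $H$ is $h-v^2/2-vF$. Here $F$ is the sum of its principal parts. By the above estimate, the two limits at $(\tau,z)$ are $v$ and $h-v^2/2$. Thus the parameters are well-defined bounded holomorphic functions on $\C\times\{|z|<1\}$, and $v_\tau=(h-v^2/2)_z$. By Liouville's theorem they do not depend on~$\tau$, so $h_z=vv_z$.

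If $h\equiv0$, we are done. Otherwise $r=4$, and Lemma~\ref{lattice} applies near any point where $h\ne0$, with its $T_k$ a small multiple of $\sigma L$. The derivative of $h$ along trajectories tends to $vh_z$, so (ii) gives $6hv_z=-vh_z$. Therefore $(v^2+6h)v_z=0$. Since $h-v^2/2$ is constant, both $v$ and~$h$ are constant.
\end{proof}

\begin{remark}\label{chain}
We will apply Lemma~\ref{flat} to a chain of a fixed number of boxes with the same $t_k$ and~$\sigma_k$, each centered in the inner half of the preceding one. If $S=\sigma_k$ at the first center, then $S\geqslant(C_0^{-2}-o(1))\sigma_k$ at the last center by~\eqref{compare}. The constant does not depend on the length of the chain.
\end{remark}

\section{Isolated singular curves}\label{sec:curve}

The next theorem also holds for the exceptional equations.

\begin{theorem}\label{curve}
Let $s$ be holomorphic near $t=0$ and put $y=x-s(t)=e^\zeta$. Let $u$ be a solution on the universal cover of $\{|t|<\tau,\ 0<|y|<y_0\}$. Then, after decreasing~$\tau$, the function $u$ is single-valued and meromorphic on $\{|t|<\tau,\ |y|<y_0\}$.
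\end{theorem}

\begin{proof}
We work in the sectors $\Gamma=\{\zeta\mid\re\zeta+|\im\zeta|/K<-b\}$. We will decrease $\tau$ and increase~$b$ finitely many times.

\medskip\noindent
\emph{Step 1: $S\leqslant C/|y|$ in every sector.}
Let $\Gamma_k$ be the triangle $\Gamma\cap\{\re\zeta>-k\}$. On $\{|t|<\tau\}\times\Gamma_k$ we put
\[
L=|y|\min\big(1,\mathop{\rm dist}(\zeta,\p\Gamma_k)\big),\qquad\Theta=(\tau-|t|)LS .
\]
Suppose that $\sup\Theta\to\infty$ as $k\to\infty$. Choose $(t_k,\zeta_k)$ where $\Theta$ exceeds half of its supremum, and let $\sigma_k$ and $L_k$ be the values of $S$ and~$L$ there. Then $\re\zeta_k\to-\infty$.

Moving first away from $\p\Gamma_k$ and then toward the vertex of~$\Gamma$, we reach a point with $L\geqslant4C_0^2L_k$ in a bounded number of steps of $x$-length at most $L/16$. On the discs of radii $L/8$ around the points of this chain, $L$ is comparable with~$L_k$. Hence $S=O(\sigma_k)$ on these discs for $|t-t_k|<T_k:=\epsilon(\tau-|t_k|)L_k$, with a small fixed $\epsilon>0$. The conditions~\eqref{room} hold with $\mu_k$ a multiple of~$\sigma_k$, because $\Theta\to\infty$, $L_k$ is bounded and $n\geqslant3$. By Remark~\ref{chain}, $\Theta$ exceeds its supremum at the end of the chain, which is absurd.

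\medskip\noindent
\emph{Step 2: the leading term.}
Take points $(t_k,\zeta_k)$ with $\zeta_k$ in a sector and $y_k\to0$, and rescale about $(t_k,s(t_k))$ with velocity~$0$ and radius~$|y_k|$. By Step~1 for a wider sector, the blow-up is as in Lemma~\ref{selfsim}(a).

Suppose that some such blow-up is not $cx^{-n}$. It is then stationary and holomorphic at $x=0$. The Cauchy data of the rescaled solutions on $\{|t|<1,\ x=\epsilon\}$ are bounded, for large~$k$, by a constant independent of the small number~$\epsilon$. The equation is of Kovalevskaya form with respect to~$x$, so these solutions extend holomorphically to a neighborhood of the origin. Thus $u$ is single-valued and is holomorphic near a point of the curve $y=0$, and Levi's theorem completes the proof.

It remains to consider the case where every blow-up is $cx^{-n}$. Then, for small~$|y|$ in any sector, $w=u-\dot s$ is holomorphic and $y^nw\to c$ uniformly.

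\medskip\noindent
\emph{Step 3: a linear estimate.}
The only real root of~$Q$ is $-n-1$. So we can fix $K$ such that for every root~$\lambda$ there is $d=-1+i\theta$ with $|\theta|\leqslant K$ and $\re\big((\lambda+n)d\big)>0$. Let $\mathcal E_m$ be the space of holomorphic functions on~$\Gamma$ with finite norm $\|f\|_m=\sup|y|^{-m}|f|$. The operator $\p_\zeta-\lambda$ is injective on~$\mathcal E_{-n}$. Its inverse
\[
f\mapsto-d\int_0^\infty e^{-\lambda d\ell}f(\zeta+d\ell)\,{\rm d}\ell
\]
is bounded on $\mathcal E_m$ uniformly in $m\geqslant-n$. The same is then true for $\p_\zeta^jQ(\p_\zeta)^{-1}$ with $0\leqslant j\leqslant n$.

Let $\mathcal L=\sum a_j\p_y^{j-1}-q$, where $y^nq\to c$ uniformly. Then $y^n\mathcal L-Q(\p_\zeta)$ is an operator of order less than~$n$ whose coefficients are uniformly small for large~$b$. The Neumann series shows that
\begin{equation}\label{linear}
\|f\|_m\leqslant C\|y^n\mathcal Lf\|_m\quad\text{for all }m\geqslant0,
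\end{equation}
with $C$ independent of~$m$, provided that $f$ and its $\zeta$-derivatives belong to~$\mathcal E_{-n}$.

\medskip\noindent
\emph{Step 4: the monodromy.}
By~\eqref{moving} and the Cauchy estimate in~$t$, we have $H[w]=O(|y|^{1-n})$. The recursion defining~$U$ gives $H[U]=O(|y|^{-n})$. Since $H[w]-H[U]=\mathcal L(w-U)$ with $q=(w+U)/2$, the estimate~\eqref{linear} shows that $w-U(y)$ is bounded. Then $H[w]_y=w_t+g$ is bounded as well.

Put $\tilde w=w(t,\zeta+2\pi i)$ and $\delta=\tilde w-w$. The function $\delta$ is bounded, and $H[\tilde w]-H[w]=O(|y|)$. With $q=(w+\tilde w)/2$ we therefore have $\mathcal L\delta=\int_0^y\delta_t\,{\rm d}y$. By~\eqref{linear}, for $\tau_2<\tau_1\leqslant\tau$,
\[
\sup_{|t|<\tau_2}\|\delta\|_{m+r}\leqslant\frac C{(m+1)(\tau_1-\tau_2)}\sup_{|t|<\tau_1}\|\delta\|_m .
\]
Iterating $k$ times with $\tau_1-\tau_2=\tau/(2k)$, we get $\|\delta\|_{kr}\leqslant C_1^k$ for $|t|<\tau/2$. Hence $\delta=0$ for small~$|y|$, and so everywhere. Thus $u$ is single-valued, and $u-U(y)$ is bounded near $y=0$.
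\end{proof}

\section{Solutions meromorphic in the space variable}\label{sec:time}

In this section the equation is nonexceptional.

\begin{proposition}\label{estimate}
There is a constant $C$, depending only on the equation, such that every solution on $\{|t|<d\}\times\C$ with $d\leqslant1$ satisfies $M(0,x)\leqslant Cd^{-1/2}$ for all~$x$.
\end{proposition}

\begin{proof}
We first show that $m(t):=\sup_xM(t,x)$ is locally bounded. Fix $\tau<d$. For $|t|<\tau$ and $|x|<k$ we put
\[
\lambda=1-|x|/k,\qquad L=(1+|x|)\lambda,\qquad N=\max(S^n/L,\,M^2),\qquad\Theta=(\tau-|t|)\lambda^rN .
\]
It suffices to bound $\Theta$ uniformly in~$k$. Otherwise, choose $(t_k,x_k)$ where $\Theta$ exceeds half of its supremum and tends to infinity. Then $|x_k|\to\infty$. Let $L_k$, $N_k$ and~$\sigma_k$ be the values of $L$, $N$ and~$S$ at these points.

Make a fixed number of steps of length $L/32$ from $x_k$ toward the origin. Consider the discs of radii $L/8$ around the points obtained, for $|t-t_k|<(\tau-|t_k|)/2$. On these boxes $L$ is comparable with~$L_k$, and $N=O(N_k)$. Moreover, $N_k(\tau-|t_k|)\to\infty$. By Corollary~\ref{dense}, $M^2=o(N_k)$ uniformly on the boxes of half the size. In particular, $N_k=\sigma_k^n/L_k$. Since $N_kL_k\to\infty$ and $N_kL_k^r\to\infty$, the conditions~\eqref{room} hold on the smaller boxes. By Remark~\ref{chain}, $S\geqslant\sigma_k/(2C_0^2)$ at the end of the chain.

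On the other hand, at $t=t_k$ we have $S^n\leqslant2\sigma_k^n\beta(x)/\beta(x_k)$, where $\beta=(1+|x|)\lambda^{-n}$. The radial derivative of $\log\beta$ is at least $1/L$, so each step decreases $\beta$ by a fixed factor. A sufficiently long chain gives a contradiction.

Now suppose that the supremum of $(d/2-|t|)M^2$ over $|t|<d/2$, which is finite for each solution, is not bounded uniformly in $u$ and~$d$. Points where half of the supremum is exceeded then give a sequence excluded by Corollary~\ref{dense} with $L_k=\infty$.
\end{proof}

\begin{proposition}\label{time}
Let $u$ be a solution with at least one pole on the universal cover of $\{0<|t|<\tau\}\times\C$. Then $u$ extends to a solution on $\{|t|<\tau\}\times\C$.
\end{proposition}

\begin{proof}
By Proposition~\ref{estimate} and~(F1), every trajectory exists over the whole cover. Let $m(\ell)$ be the supremum of~$M$ over all points with $|t|=e^{-\ell}$. Then $m(\ell)\leqslant Ce^{\ell/2}$ for large~$\ell$, and only such $\ell$ are considered below.

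\medskip\noindent
\emph{Step 1: $M\leqslant C|t|^{-1/r}$.}
Suppose that $\psi(\ell)=\log m(\ell)-\ell/r$ is unbounded above. We construct P\'olya peaks of~$m$. Choose $\ell_k$ where $\psi(\ell)-\ell^2/k$ is within~$1$ of its supremum. Then $\ell_k\to\infty$, $\psi(\ell_k)\to\infty$ and $\ell_k^2/k\leqslant\psi(\ell_k)$. So we may assume that $1/r+2\ell_k/k\to\kappa\in[1/r,1-1/r]$, and
\[
m(\ell_k+\ell)\leqslant(e+o(1))\,e^{\kappa\ell}m(\ell_k)\quad\text{locally uniformly in }\ell\in\mathbb R .
\]
Choose a time $t_k$ with $|t_k|=e^{-\ell_k}$ at which $M\geqslant m(\ell_k)/2$ somewhere, and rescale with radius $1/m(\ell_k)$. In the new units $|t_k|\to\infty$. By~\eqref{compare} there is a hexagonal blow-up, so $r=4$, and the supremum of~$|h|$ over the poles at time~$t_k$ lies between positive constants. Apply Lemma~\ref{lattice} with $T_k=|t_k|/2$ at a pole where this supremum is attained up to~$o(1)$. By the maximum principle, $\hat h$ is constant.

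However, along any sequence of trajectories, each limit of $\theta^{6\kappa}h(t_k\theta)$ is a bounded entire function of $\log\theta$, hence a constant. Therefore $t_k^2\ddot\Omega/\Omega\to\kappa(\kappa-1)\ne0$ uniformly at the poles in question. Thus $\hat h''\ne0$, a contradiction.

\medskip\noindent
\emph{Step 2: the poles are sparse.}
Let $t_k\to0$, and rescale with radius $|t_k|^{1/r}$, so that $|t_k|=1$ in the new units. By Step~1 and Lemma~\ref{selfsim}(b), on every $x$-disc of a given large radius, $u(t_k,\cdot)$ is uniformly $o(1)$-close either to a wave with $h=0$ or to an affine function with slope of modulus one. The type cannot change when the disc is moved, and the first type occurs because there is a pole. So it occurs everywhere. It follows that, at time~$t_k$ and uniformly in $i\ne j$,
\begin{equation}\label{sparse}
|s_i-s_j|\to\infty,\qquad\dot s_i-\dot s_j=o(|s_i-s_j|).
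\end{equation}

\medskip\noindent
\emph{Step 3: continuation of the poles.}
The function $u_{xx}-\sum_jU''(x-s_j)$ is bounded and entire in~$x$, hence independent of~$x$. With $\xi=x-s_1$ and the constants $w_0$, $w_1$, $w_2$ from~(P1), we obtain
\begin{equation}\label{ML}
u=\dot s_1+w_0+w_1\xi+w_2\xi^2+U(\xi)+\sum_{j\ne1}\Big(U(x-s_j)-\sum_{l=0}^2U^{(l)}(s_1-s_j)\frac{\xi^l}{l!}\Big).
\end{equation}
By~(P2), the poles satisfy a system $\ddot s_i=b_0+\sum_{j\ne i}W(s_i-s_j)$, where $W$ is a linear combination of $U^{(n)}$ and $U^{(n+1)}$, and $b_0\to0$ in the new units.

Consider this system as an equation for the deviations $s_i(t)-s_i(t_k)-\dot s_i(t_k)(t-t_k)$ in the Banach space of bounded sequences. By~\eqref{sparse}, its right-hand side and the Lipschitz constant of the latter are $o(1)$ on the unit ball for $|t-t_k|<2$. For large~$k$, Picard iteration gives a solution on this whole disc, with the poles still separated. Near $t_k$ it coincides with the actual motion, whose accelerations are bounded by~(F1). The disc contains $t=0$, and \eqref{ML} gives the required extension.
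\end{proof}

\section{Classification of closed-form solutions}\label{sec:main}

We can now prove our principal result.

\begin{theorem}\label{main}
Let $r\geqslant4$ be even, and let $a_3^2\ne16a_2a_4$ if $r=4$. A local holomorphic solution of the equation~\eqref{eq} has a thin singular set if and only if it is one of the following:

{\rm(i)} a constant;

{\rm(ii)} $u=(x+c_1)/(t+c_0)$;

{\rm(iii)} $u=v+F(x-vt-x_0)$, where $F(\xi)$ is rational, rational in an exponential $e^{k\xi}$, or elliptic, with exactly one pole modulo its periods.

\noindent In particular, every such solution is invariant under $\p_t+v\p_x$ or under $(t+c_0)\p_x+\p_u$.
\end{theorem}

\begin{proof}
The listed functions are meromorphic in~$\C^2$. Conversely, let $u$ have a thin singular set. We may assume that the set~$A$ is the union of $E\times\C$, with $E$ countable, and of countably many compact graphs $\gamma_i=\{x=s_i(t),\ t\in\bar\Delta_i\}$, where $s_i$ is holomorphic near the closed disc~$\bar\Delta_i$.

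Let $X\to\C^2$ be the Riemann domain of the meromorphic continuation of~$u$. Polar lines $t={\rm const}$ in~$X$ lie over~$E$. We complete $X$ in the lifted Euclidean length metric and denote the set of added points by~$\p X$. Each point of $\p X$ is the end of a path of finite length in~$X$. Since $A$ has real dimension two, we can make this path avoid~$A$ before its end. Hence $\p X$ lies over~$A$.

\medskip\noindent
\emph{Step 1: $\p X$ lies over $E\times\C$.}
Suppose that the closure $Z$ of $\{b\in\p X\mid t(b)\notin E\}$ is nonempty. It is a complete metric space, and its parts over single points of~$E$ are nowhere dense in it. By Baire's theorem there are $b\in Z$ with $t(b)\notin E$, a number $\eta>0$ and an index~$i$ such that all points of~$Z$ within the distance $\eta$ from~$b$ lie over~$\gamma_i$. Put $y=x-s_i(t)$ and fix $\eta'>0$ much smaller than~$\eta$.

Let $q\in X$ be within the distance $\eta/2$ from~$b$, with $t(q)\notin E$ and $0<|y(q)|<\eta'$. Every point of the universal cover of $\{0<|y|<\eta'\}$ is reached from~$q$ by a path of length less than $3\eta'$ in the line $t=t(q)$: go radially inward, turn around the origin, and go outward. On each bounded range of $\arg y$ these paths can be chosen to depend continuously on the endpoint. They do not meet~$\p X$, so $u$ continues to the whole cover. The same holds for nearby $t\notin E$. We apply Levi's theorem to a small disc about $t(q)$ whose boundary avoids~$E$, and then Theorem~\ref{curve}. We conclude that the full disc $\{t=t(q),\ |y|<\eta'\}$ lifts to~$X$ through~$q$.

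Now take a short path $(t(\theta),y(\theta))$, $0\leqslant\theta\leqslant1$, that ends at~$b$ and avoids~$A$ for $\theta<1$. Starting on the disc through its initial point, follow the path $(t(\theta),\eta'/2)$. This path avoids $\gamma_i$ and $E\times\C$, so it lifts to~$X$ together with its endpoint. The discs through its points lift as well. They form a continuous family that contains the first path. Hence $b\in X$, a contradiction.

\medskip\noindent
\emph{Step 2: continuation in~$x$.}
By Step~1, $u$ continues from any $q\in X$ with $t(q)\notin E$ along the whole line $t=t(q)$. By Levi's theorem it gives a solution on $\Delta\times\C$, where $\Delta$ is a disc about~$t(q)$. If one of these solutions has no poles, then Proposition~\ref{estimate} and~\eqref{affine} give (i) or~(ii). We therefore assume that all of them have poles.

\medskip\noindent
\emph{Step 3: continuation in~$t$.}
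Let $Y$ be the maximal Riemann surface spread over the $t$-plane such that $u$ continues to a solution on $Y\times\C$, in the sense of Section~\ref{sec:poles}. By Steps 1 and~2, the metric boundary $\p Y$ lies over~$E$. If it is nonempty, Baire's theorem gives a point $b\in\p Y$ near which $\p Y$ lies over the single point~$t(b)$. As in Step~1, $u$ continues to the universal cover of a punctured disc about~$t(b)$. By Proposition~\ref{time} it extends to the full disc, so $b\in Y$, a contradiction.

Thus $Y$ is complete, and hence $Y=\C$. By Proposition~\ref{estimate}, $M$ is bounded on~$\C^2$, and Proposition~\ref{liouville} gives~(iii).
\end{proof}

\begin{corollary}
The solutions of the Kuramoto--Sivashinsky equation~\eqref{KS} with thin singular sets are exactly the constants, the functions $(x+c_1)/(t+c_0)$ and the Kuramoto--Tsuzuki waves
\[
u=v+120k^3\theta^3+\Big(\frac{60}{19}k-120k^3\Big)\theta,\qquad\theta=\tanh k(x-vt-x_0),\qquad k^2\in\Big\{\frac{11}{76},-\frac1{76}\Big\}.
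\]
In particular, there are no other meromorphic or Liouvillian solutions.
\end{corollary}

\begin{proof}
By \cite[Theorem~1]{Er}, a nonconstant meromorphic profile for~\eqref{KS} is, up to a shift, a cubic polynomial in $\coth k\xi$. Its Laurent series begins with $120\xi^{-3}+\frac{60}{19}\xi^{-1}-\frac{11}{722}\xi$. This fixes the polynomial and gives $8k^4-\frac{20}{19}k^2=\frac{11}{722}$. The resulting functions are the solutions found in~\cite{KT}.
\end{proof}

\begin{remark}
Theorem~\ref{main} fails for the Burgers and KdV equations, as their multi-front and multi-soliton solutions show. For the exceptional equations, Step~1 of its proof and the use of Levi's theorem in Step~2 remain valid. Their solutions with thin singular sets are therefore still meromorphic in~$x$ on the whole plane.
\end{remark}

\section{Conclusion}\label{sec:concl}

For the nonexceptional constant-coefficient equations of even order $r\geqslant4$, the Lie reductions considered in~\cite{OBP} miss no closed-form solution. Any method whose output is built by the operations of Section~\ref{sec:thin} can only return the solutions of Theorem~\ref{main}. Every other local analytic solution has singularities that cannot be covered by countably many complex curves.

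The difference from the integrable cases first appears in Lemma~\ref{rational}. For $r\geqslant4$, the gaps in the Laurent series yield two independent residue identities, and these forbid collisions of poles. The absence of collisions gives the compactness on which the rest of the proof depends.

Two cases remain open. For the exceptional equations the residue~$R$ vanishes and there are elliptic waves with arbitrarily small periods, so Proposition~\ref{estimate} is false for them. For odd~$r$, in particular for the Kawahara equation, the polynomial~$Q$ has the additional root~$2n$. This root brings a further free function, and possibly logarithms, into the expansion at a singular curve.

\end{document}
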